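\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\comp}{\mathrm{comp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
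\newcommand{\WF}{\operatorname{WF}_h}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}

\title[Surface plasmons: a short proof]{A short proof of localization and the Weyl law for surface plasmons in metamaterial cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang and Galkowski described the resonances near the real axis of a non-trapping cavity with negative index of refraction. Depending on the material at the interface, either there are none at high frequency, or they are super-polynomially close to the axis, have states localized at the interface, and obey a Weyl law. We give a short proof of these results in their full generality, resolvent estimates included. The proof compares the problem with a self-adjoint one and needs only the leading term of the Dirichlet-to-Neumann maps. It also improves the remainder in the Weyl law from $o(\lambda^{d-1})$ to $O(\lambda^{d-2}+\log\lambda)$.
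\end{abstract}
\maketitle

\section{Introduction}

A wave can be bound to the interface between an ordinary medium and a metamaterial with negative index of refraction. Such waves are called surface plasmons \cite{Ma}. When the metamaterial fills a bounded cavity they radiate slowly, and so they appear as scattering resonances close to the real axis. Fang and Galkowski \cite{FG} located and counted these resonances for non-trapping cavities. This article gives a simpler proof of their theorems.

Let $d\ge2$, let $\Omega_\cI\subset\R^d$ be a bounded open set with smooth boundary $\Gamma$ and outward normal $\nu$, and suppose that $\Omega_\cO:=\R^d\setminus\overline{\Omega_\cI}$ is connected. We begin with the model case of an index $n\in C^\infty(\overline{\Omega_\cI};(0,\infty))$. A number $\lambda\in\C\setminus i\R$ is a \emph{resonance} if
\begin{equation}\label{e:model}
\begin{cases}
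(\operatorname{div}n^{-1}\nabla-\lambda^2)u_\cI=0&\text{in }\Omega_\cI,\\
(-\Delta-\lambda^2)u_\cO=0&\text{in }\Omega_\cO,\\
u_\cO=u_\cI,\quad \partial_\nu u_\cO=-n^{-1}\partial_\nu u_\cI&\text{on }\Gamma
\end{cases}
\end{equation}
has a nonzero \emph{outgoing} solution, called a resonant state. Outgoing means equal, for large $|x|$, to $R_0(\lambda)F$ with $F\in L^2_\comp(\R^d)$, where $R_0(\lambda)$ is the free resolvent continued from $\Im\lambda>0$. We call $\Omega_\cO$ \emph{non-trapping} if each generalized bicharacteristic leaves each compact set in finite time (see Section~\ref{s:coordinates}).

\begin{theorem}[Fang--Galkowski]\label{t:model}
Let $\Omega_\cO$ be non-trapping and $M>0$. Consider the resonances of \eqref{e:model} with $\Im\lambda\ge-M$.
\begin{enumerate}
\item If $n|_\Gamma<1$, their real parts are bounded.
\item If $n|_\Gamma>1$, then $0<-\Im\lambda=O(|\lambda|^{-\infty})$ as $|\Re\lambda|\to\infty$. The resonant states satisfy $\|\chi u\|_{L^2}=O(|\lambda|^{-\infty})\|u\|_{L^2(\Gamma)}$ for each $\chi\in C_c^\infty(\R^d\setminus\Gamma)$.
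\item If $n|_\Gamma>1$, the number of them with real part in $(0,\lambda]$ is
\[
\Big(\frac{\lambda}{2\pi}\Big)^{d-1}\vol_{T^*\Gamma}\Big\{|\xi'|^2\le\frac{n}{n-1}\Big\}+o(\lambda^{d-1}).
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Relation with previous work:}
Carvalho and Moitier \cite{CM} built quasimodes on the interface for $d=2$ and deduced the existence of resonances near the real axis. Colin de Verdi\`ere \cite{CdV} built such quasimodes in all dimensions. He also observed that the sum of the two Dirichlet-to-Neumann maps times their difference is, to leading order, a Helmholtz operator on the interface. We use this observation in Section~\ref{s:count}. The statements about \emph{all} resonances in a strip are due to \cite{FG}, and we know of no other proof of them. The closest older results concern Rayleigh waves in elasticity \cite{StV,SjV}.

From \cite{FG} we keep the reduction to a difference of Dirichlet-to-Neumann maps, the control of traces by integration by parts, and the idea of modifying the boundary condition in the elliptic region. The contradiction argument with defect measures is that of Burq \cite{Bu}, and the transport equation at the boundary goes back to \cite{GL,Mi}. Lemma~\ref{l:ray} is a version for measures of the theorem of Melrose and Sj\"ostrand \cite{MeSj}. A result of this type, for rough coefficients, is due to Burq, Dehman and Le Rousseau \cite{BDL}. Our proof of the lemma uses Bony's touching spheres \cite{Bo} and the proximal aiming of control theory \cite[Chapter~4]{CLSW}. Stefanov \cite{St} used a self-adjoint reference operator with a microlocal barrier to bound the number of resonances. Counting eigenvalues through the monotonicity of a Dirichlet-to-Neumann map is an idea of Friedlander \cite{Fr}.

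\subsection{General metrics}
For $\bullet\in\{\cI,\cO\}$, let $g_\bullet$ be a smooth metric and $\rho_\bullet$ a smooth positive function on $\overline{\Omega_\bullet}$. Assume that $g_\cO$ is Euclidean and $\rho_\cO=1$ outside a compact set. We equip $\Omega_\bullet$ with the measure $\rho_\bullet\,d\vol_{g_\bullet}$ and set $\Delta_\bullet:=\rho_\bullet^{-1}\operatorname{div}_{g_\bullet}\rho_\bullet\nabla_{g_\bullet}$. Let $\nu_\bullet$ be the $g_\bullet$-unit normal pointing out of $\Omega_\bullet$. On $\Gamma$ we use the measure $dS:=d\vol_{g_\cO,\Gamma}$, and we put
\[
\tau:=d\vol_{g_\cI,\Gamma}/dS,\qquad \alpha:=\rho_\cO|_\Gamma,\qquad \beta:=\tau\rho_\cI|_\Gamma.
\]
Let $\cH$ be the space of pairs $u=(u_\cI,u_\cO)\in H^2(\Omega_\cI)\oplus H^2(\Omega_\cO)$ that agree on $\Gamma$. Define
\[
Pu:=(\Delta_\cI u_\cI,-\Delta_\cO u_\cO),\qquad
\cD(P):=\{u\in\cH:\alpha\partial_{\nu_\cO}u_\cO=\beta\partial_{\nu_\cI}u_\cI\}.
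\]
The answer depends on the sign of the quadratic form
\[
\ell(x',\xi'):=\frac{\alpha^2|\xi'|_{g_\cO}^2-\beta^2|\xi'|_{g_\cI}^2}{\alpha^2+\beta^2},\qquad (x',\xi')\in T^*\Gamma,
\]
which we assume to be either negative definite or positive definite.

Then $P$ is self-adjoint, and $R_P(\lambda)=(P-\lambda^2)^{-1}:L^2_\comp\to\cD_\loc(P)$ continues meromorphically from $\Im\lambda>0$ to $\C\setminus i(-\infty,0]$ (see Appendix~\ref{a:P}). We write $\cR(P)$ for its set of poles. The multiplicity of a pole is, as usual, the dimension of the span of the ranges of the singular Laurent coefficients.

The next four theorems are the main results of \cite{FG}, with a smaller remainder in the last one. In all four, $(\Omega_\cO,g_\cO)$ is assumed to be non-trapping. There is no restriction on the order of contact of geodesics with $\Gamma$.

\begin{theorem}\label{t:none}
Let $\ell$ be negative definite, $M>0$ and $\chi\in C_c^\infty(\R^d)$. There is $C>0$ such that the region $\{|\Re\lambda|>C,\ \Im\lambda>-M\}$ contains no resonances, and in it
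\[
\|\chi R_P(\lambda)\chi\|_{L^2\to L^2}\le C|\lambda|^{-1}.
\]
\end{theorem}

\begin{theorem}\label{t:strip}
Let $\ell$ be positive definite, $M,N>0$ and $\chi\in C_c^\infty(\R^d)$. There is $C>0$ such that every resonance in $\{|\Re\lambda|>C,\ \Im\lambda>-M\}$ satisfies $-|\lambda|^{-N}<\Im\lambda<0$. At all points of this region with $\Im\lambda\notin(-|\lambda|^{-N},0]$,
\[
\|\chi R_P(\lambda)\chi\|_{L^2\to L^2}\le C|\Im\lambda|^{-1}|\lambda|^{-1}.
\]
\end{theorem}

\begin{theorem}\label{t:local}
Let $\ell$ be positive definite. Let $\lambda_j\in\cR(P)$ satisfy $|\Re\lambda_j|\to\infty$ and $\sup|\Im\lambda_j|<\infty$, and let $0\ne u_j\in\cD_\loc(P)$ be outgoing solutions of $(P-\lambda_j^2)u_j=0$. Then for each $\chi\in C_c^\infty(\R^d\setminus\Gamma)$,
\[
\|\chi u_j\|_{L^2(\R^d)}/\|u_j\|_{L^2(\Gamma)}=O(|\lambda_j|^{-\infty}).
\]
\end{theorem}

\begin{theorem}\label{t:count}
Let $\ell$ be positive definite, $M>0$, and $\cV:=\{\ell\le1\}\subset T^*\Gamma$. Counting with multiplicity, as $\lambda\to\infty$,
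\[
\#\{\lambda_j\in\cR(P):0<\Re\lambda_j\le\lambda,\ \Im\lambda_j\ge-M\}
=\frac{\vol_{T^*\Gamma}(\cV)}{(2\pi)^{d-1}}\lambda^{d-1}+O(\lambda^{d-2}+\log\lambda).
\]
\end{theorem}

\begin{rem}
Theorem~\ref{t:model} is the case of a Euclidean exterior with $g_\cI^{ij}=n^{-1}\delta^{ij}$ and $\rho_\cI=n^{-d/2}$. There $\alpha=1$, $\beta=n^{-1/2}$ and $\ell=(1-n^{-1})|\xi'|^2$.
\end{rem}

\begin{rem}
In \cite{FG} the range for the estimate of Theorem~\ref{t:strip} is printed as $-M<\Im\lambda<(\Re\lambda)^{-N}$. That set contains poles. The intended upper limit, which is the one in the proof given there, is $-(\Re\lambda)^{-N}$.
\end{rem}

\subsection{Outline and main ideas of the proof}
Put $\omega=h^2\lambda^2$. Resonances are the points where $T(\omega)$, the difference of the two Dirichlet-to-Neumann maps, is not invertible. We alter the problem in two ways, in disjoint parts of phase space.

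First, we add to $h^2P$ a barrier $W$ that forbids all propagating waves. The result is a self-adjoint operator $P^\flat$ with discrete spectrum near $1$, and we call its boundary operator $T^\flat$. Both sides of $\Gamma$ are now coercive, so a single exponential boundary layer gives $T^\flat$ up to $O(h)$.

Second, we add to the transmission condition an operator $Q$ that removes the plasmons. It has order one, is supported in the elliptic region, and has a large \emph{real} symbol. With this choice the ordinary Rellich identity controls the Cauchy data, and one non-trapping estimate serves for both signs of $\ell$.

The barrier does not see the waves generated by $Q$. This gives
\[
(T-Q)^{-1}Q=(T^\flat-Q)^{-1}Q+O(h^\infty).
\]
It also shows that resonant states are $O(h^\infty)$ away from $\Gamma$. After a cutoff they are quasimodes of the self-adjoint operator $P$, so the resonances are almost real. By Rouch\'e's theorem they are as numerous as the eigenvalues of $P^\flat$, and the min-max principle compares these with the eigenvalues of a Laplacian on $\Gamma$.

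Several parts of the proof in \cite{FG} are thus not needed: the factorization of the Laplacian to all orders and its energy estimates, the microlocal trace estimates, the determinant bounds, and the trace formula with its propagator and stationary phase computation. We also quote no non-trapping resolvent estimate and no propagation theorem.

\subsection{Structure of the paper}
Section~\ref{s:prelim} fixes notation and lists the textbook results we use. Section~\ref{s:robin} proves the non-trapping estimate. Section~\ref{s:ref} constructs $W$ and $Q$. Theorems~\ref{t:none}, \ref{t:strip} and~\ref{t:local} are proved in Section~\ref{s:proofs}, and Theorem~\ref{t:count} in Section~\ref{s:count}. Appendix~\ref{a:P}, which relies only on Sections~\ref{s:prelim} and~\ref{s:ref}, contains the basic properties of $P$.

\section{Preliminaries}\label{s:prelim}

\subsection{Semiclassical notation}
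Complex conjugation exchanges $\lambda$ and $-\bar\lambda$, so we assume $\Re\lambda>0$. Fix $\e\in(0,\frac12)$ with
\begin{equation}\label{e:eps}
7\e\alpha^2<(1-\e)\beta^2\quad\text{on }\Gamma.
\end{equation}
We write $\omega=h^2\lambda^2$ and $E=\Re\omega$. For an arbitrary fixed $M_0\ge2$ we work in
\[
\cW:=\{\omega:|E-1|<\e,\ |\Im\omega|<M_0h\}.
\]
All statements are for small $h$ and are uniform in $\omega\in\cW$.

We write $\|\cdot\|$ for $L^2$ norms and $\|\cdot\|_s$ for the norm of the semiclassical Sobolev space $H_h^s(\Gamma)$. Sobolev norms of pairs are taken on each side of $\Gamma$ separately. We use the basic calculus of the classes $\Psi_h^m$, with a quantization $\Op$ satisfying $\WF(\Op(a))\subset\supp a$. This includes elliptic parametrices, the sharp G\aa rding inequality and the existence of defect measures \cite[Appendix~E]{DZ}.

\subsection{Normal coordinates}\label{s:coordinates}
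On each side of $\Gamma$ we use coordinates $(x_1,x')\in[0,\delta)\times\Gamma$, where $x_1$ is the $g_\bullet$-distance to $\Gamma$ and $\delta$ is small. In these coordinates
\begin{equation}\label{e:normal}
-h^2\Delta_\bullet=(hD_{x_1})^2+hc_\bullet(x)hD_{x_1}+D_\bullet(x_1).
\end{equation}
Here $c_\bullet$ is smooth and $D_\bullet(x_1)$ is a tangential Laplacian. We denote its principal symbol by $|\xi'|^2_{\bullet,x_1}$, and by $|\xi'|^2_\bullet$ when $x_1=0$. Fix $\psi\in C_c^\infty([0,\delta);[0,1])$ equal to $1$ near $0$, and regard $\psi(x_1)$ as a function on $\Omega_\bullet$.

The traces $\gamma_0u:=u|_\Gamma$ and $\gamma_1u:=-h\partial_{x_1}u|_\Gamma$ satisfy
\begin{equation}\label{e:trace}
\|\gamma_0u\|_{3/2}+\|\gamma_1u\|_{1/2}\le Ch^{-1/2}\|u\|_{H_h^2}.
\end{equation}
Green's formula reads
\begin{equation}\label{e:green}
\langle-h^2\Delta_\cO u,v\rangle=\langle h\nabla u,h\nabla v\rangle-h\langle\alpha\gamma_1u,\gamma_0v\rangle,
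\end{equation}
and likewise in $\Omega_\cI$ with $\beta$ in place of $\alpha$. For $u\in\cH_\loc$ we set
\[
P_hu:=(h^2\Delta_\cI u_\cI,-h^2\Delta_\cO u_\cO),\qquad \cN u:=\alpha\gamma_1u_\cO-\beta\gamma_1u_\cI.
\]
Thus $h^2P$ is the restriction of $P_h$ to $\cH\cap\ker\cN$. It is symmetric by \eqref{e:green}.

In the exterior let $p:=|\xi|_{g_\cO}^2$ and $r:=E-|\xi'|^2_{\cO,x_1}$, so that $p-E=\xi_1^2-r$. A \emph{generalized bicharacteristic} \cite[Definition~24.3.7]{Ho} is a curve in $\{x\in\overline{\Omega_\cO},\ p=E\}$ that follows $H_p$ over $\Omega_\cO$ and behaves as follows at each time when $x_1=0$.
\begin{enumerate}
\item[(a)] If $r>0$, this time is isolated and $\xi_1$ jumps from $-\sqrt r$ to $\sqrt r$.
\item[(b)] If $r=0$ and $\partial_{x_1}r\ge0$, the curve has derivative $H_p$.
\item[(c)] If $r=0$ and $\partial_{x_1}r<0$, the curve has derivative $H_p-(\partial_{x_1}r)\partial_{\xi_1}$.
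\end{enumerate}
By time reversal, the non-trapping condition applies in both directions of time.

\subsection{Standard results}\label{s:facts}
We use the following facts.

\smallskip\noindent\textbf{(F1)} \emph{The free resolvent} \cite[Section~3.1]{DZ}, \cite{Va}. Let $\Re\lambda\ge1$ and let $\Im\lambda$ be bounded. Then $\|\chi R_0(\lambda)\chi\|_{L^2\to H^j}\le C|\lambda|^{j-1}$ for $j=0,1$ and $\chi\in C_c^\infty$. By the asymptotics of Hankel functions, the kernel of $R_0(\lambda)$ is $\lambda^{(d-3)/2}e^{i\lambda|x-y|}k_\lambda(x-y)$ with $k_\lambda$ bounded in $C^\infty(\R^d\setminus0)$. An outgoing $v\in H^2_\loc(\R^d)$ satisfies $v=R_0(\lambda)(-\Delta-\lambda^2)v$.

\smallskip\noindent\textbf{(F2)} \emph{Black box scattering} \cite[Section~4.2]{DZ}. Let a self-adjoint operator coincide with $-\Delta$ outside a ball, and let its resolvent at $i$, cut off to that ball, be compact. Then its resolvent continues meromorphically in $\lambda$, to $\C$ for odd $d$ and to the logarithmic cover for even $d$. The continuation maps $L^2_\comp$ to outgoing functions, and at each nonzero pole there is a nonzero outgoing solution of the homogeneous equation. This applies to $-\Delta_\cO$ with Dirichlet conditions.

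\smallskip\noindent\textbf{(F3)} \emph{Rellich's theorem} \cite[Sections~3.6 and~4.4]{DZ}. Let $\lambda>0$, and let $u$ be an outgoing solution of $(-\Delta_\cO-\lambda^2)u=0$ whose flux $\Im\int\bar u\,\partial_{|x|}u$ through large spheres is zero. Then $u$ vanishes near infinity, and hence in $\Omega_\cO$ by unique continuation.

\smallskip\noindent\textbf{(F4)} \emph{Gohberg--Sigal theory} \cite{GS}, \cite[Appendix~C]{DZ}. Let $A(\omega)$ be a holomorphic family of Fredholm operators on a connected open set, invertible at some point. Then $A^{-1}$ is meromorphic with poles of finite rank. The multiplicity of $\omega_0$ as a zero of $A$ is the dimension of the space of germs
\[
\cK_A(\omega_0):=\{f\text{ meromorphic at }\omega_0:Af\text{ is holomorphic}\}/\{f\text{ holomorphic at }\omega_0\}.
\]
(This dimension is the sum of the exponents in the local diagonal form of $A$.) Suppose that $A,A'$ are two such families near a closed rectangle and that $\|A^{-1}(A'-A)\|<1$ on its boundary. Then they have equally many zeros inside.

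\smallskip\noindent\textbf{(F5)} \emph{Weyl's law} \cite{Ho68}. If $\ell$ is positive definite, a self-adjoint differential operator on $\Gamma$ with principal symbol $\ell$ has $c_\cV s^{d-1}+O(s^{d-2})$ eigenvalues below $s^2$. Here $c_\cV:=(2\pi)^{1-d}\vol_{T^*\Gamma}(\cV)$.

\section{Estimates for an exterior problem of Robin type}\label{s:robin}

In this section only, we extend $g_\cO$ and $\rho_\cO$ smoothly to $\R^d$ and let $x_1$ be the signed distance to $\Gamma$, positive in $\Omega_\cO$.

\subsection{From measures to rays}
In the next lemma, $\mu_2$ represents the force with which the wall pushes on the rays.

\begin{lem}\label{l:ray}
Let $\mu_1\ne0$ and $\mu_2$ be nonnegative Radon measures on $T^*\R^d$ with supports
\[
\Sigma_1\subset\{x\in\overline{\Omega_\cO},\ p=E\},\qquad \Sigma_2\subset\{x\in\Gamma,\ p\le E\}.
\]
Suppose that for some $m\in\R$,
\begin{equation}\label{e:transport}
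\mu_1(H_pa-ma)+\mu_2(\partial_{\xi_1}a)=0,\qquad a\in C_c^\infty(T^*\R^d).
\end{equation}
Then $\Sigma_1$ contains a generalized bicharacteristic defined on $(-\infty,0)$.
\end{lem}

\begin{proof}
Put $\Sigma:=\Sigma_1\cup\Sigma_2$, $V_1:=H_p$ and $V_2:=\partial_{\xi_1}$. Each $V_j$ is bounded on $\Sigma_j$. We use the Euclidean structure of $\R^{2d}$.

\emph{Step 1. If $\zeta$ is a point of $\Sigma$ nearest to $z\in\R^{2d}$, then there is $j$ with $\zeta\in\Sigma_j$ and $V_j(\zeta)\cdot(z-\zeta)\ge0$.}

Let $\varphi(y):=|z-\zeta|^2-|y-z|^2-|y-\zeta|^2$. Then $\varphi(\zeta)=0$, $\nabla\varphi(\zeta)=2(z-\zeta)$, and $\varphi(y)\le-|y-\zeta|^2$ on $\Sigma$. If the claim fails, then $V_j\varphi\le-c<0$ on $\Sigma_j$ near $\zeta$, for $j=1,2$. By mollification, \eqref{e:transport} applies to $a=(\varphi+\eta)_+^2\in C_c^1$. For small $\eta>0$ it gives the contradiction
\[
0\le(-2c+|m|\eta)\int(\varphi+\eta)_+\,d(\mu_1+\mu_2)<0.
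\]

\emph{Step 2. A curve in $\Sigma$.}
Fix $z_0\in\Sigma$ and a step size $\eta>0$. Given $z_k$, choose $\zeta_k$ and $j_k$ by Step 1 and set $z_{k+1}:=z_k-\eta V_{j_k}(\zeta_k)$. Then
\[
\dist(z_{k+1},\Sigma)^2\le|z_{k+1}-\zeta_k|^2\le\dist(z_k,\Sigma)^2+C\eta^2,
\]
so $|z_k-\zeta_k|^2\le Ck\eta^2$. Consider the polygon that passes through $z_k$ at time $s=-k\eta$. Along a sequence $\eta\to0$ these polygons converge locally uniformly to a Lipschitz curve $z:(-\infty,0]\to\Sigma$. We may also assume that the indicator functions of the steps with $j_k=1$ converge weak-$*$ to a function $\theta(s)\in[0,1]$. Since each $\Sigma_j$ is closed, almost everywhere we have
\[
\dot z=\theta V_1(z)+(1-\theta)V_2(z),\qquad \theta=0\text{ if }z\notin\Sigma_1,\qquad \theta=1\text{ if }z\notin\Sigma_2.
\]

Differentiating the bounded function $\psi(x_1)\xi_1$ along $z$ gives $\int_s^0(1-\theta)\le C+C\int_s^0\theta$. Hence $t(s):=-\int_s^0\theta$ tends to $-\infty$ with $s$. Let $s(t)$ be its left-continuous inverse and put $\varrho(t):=z(s(t))$. Since $dt=\theta\,ds$, we have $\varrho(t)\in\Sigma_1$ for almost every $t$, and so for every $t$ by left continuity. The base point $x(t)$ is Lipschitz, and $\varrho$ follows $H_p$ over $\Omega_\cO$. Near $\Gamma$ the components $x_1,x',\xi'$ are Lipschitz and obey Hamilton's equations. In particular $(x',\xi')$ is $C^1$. The function $k(t):=\partial_{x_1}r(\varrho(t))$ is Lipschitz, and
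\begin{equation}\label{e:bounce}
x_1\ge0,\qquad \dot x_1=2\xi_1,\qquad \xi_1^2=r,\qquad \xi_1-\textstyle\int k\,dt\ \text{ is nondecreasing}.
\end{equation}
Along the curve $\dot r=k\dot x_1$, and hence $|\dot r|\le2|k|\sqrt r$.

\emph{Step 3. The behavior at the boundary.}
Let $x_1(t_0)=0$. We check (a), (b) and (c) of Section~\ref{s:coordinates}.

(a) If $r(t_0)>0$, the one-sided limits $\xi_1(t_0\pm0)$ have square $r(t_0)$. Because $x_1\ge0$, they equal $\pm\sqrt{r(t_0)}$. So $x_1>0$ in a punctured neighborhood of $t_0$.

(b) If $r(t_0)=0$ and $k(t_0)\ge0$, then \eqref{e:bounce} and the bound on $\dot r$ give
\[
\frac1{t-t_0}\int_{t_0}^tk\ \le\ \frac{\xi_1(t)}{t-t_0}\ \le\ \frac1{t-t_0}\int_{t_0}^t|k|.
\]
Thus $\dot\xi_1(t_0)=k(t_0)$ and $\dot\varrho(t_0)=H_p$.

(c) If $r(t_0)=0$ and $k(t_0)<0$, integration by parts gives $0\le r(t)=k(t)x_1(t)-\int_{t_0}^t\dot kx_1$. So $x_1(t)\le C|\int_{t_0}^tx_1|$ near $t_0$. By Gronwall's inequality $x_1$ vanishes near $t_0$, and then so do $r$ and $\xi_1$. Hence $\dot\varrho=H_p-k\partial_{\xi_1}$.
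\end{proof}

\subsection{The non-trapping estimate}
Let $\cB$ be any large open ball centered at $0$, and write $L:=-h^2\Delta_\cO$.

\begin{prop}\label{p:robin}
Let $B\in\Psi_h^1(\Gamma)$ depend smoothly on $E\in[1-\e,1+\e]$ and have a real principal symbol $b$ with
\begin{equation}\label{e:b}
b^2+E-|\xi'|_\cO^2\ge c\langle\xi'\rangle^2.
\end{equation}
If $u\in H^2_\loc(\overline{\Omega_\cO})$ is outgoing and $(L-\omega)u=hF$ is supported in $\cB$, then
\[
\|u\|_{H_h^1(\Omega_\cO\cap\cB)}+\|\gamma_0u\|_1\le C\big(\|F\|+\|\gamma_1u-B\gamma_0u\|\big).
\]
If $\gamma_0u=0$, the last term can be omitted.
\end{prop}

\begin{proof}
Write $f=\gamma_0u$, $f_1=\gamma_1u$ and $U=\|u\|_{H_h^1(\Omega_\cO\cap\cB)}$. Put $f_2=f_1-Bf$ for the first assertion and $f_2=0$ for the second, which we call the Dirichlet case.

\emph{Step 1. The Cauchy data.}
Integrating by parts in $2\Re\langle(L-E)u,\psi\partial_{x_1}u\rangle$ gives Rellich's identity
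\[
\int_\Gamma\alpha\big(|f_1|^2+E|f|^2-|h\nabla_\Gamma f|^2\big)\,dS=O(U^2+\|F\|^2).
\]
In the Dirichlet case this bounds $f_1$. Otherwise substitute $f_1=Bf+f_2$ and use \eqref{e:b} with G\aa rding's inequality. In both cases
\begin{equation}\label{e:cauchy}
\|f\|_1+\|f_1\|\le C(U+\|F\|+\|f_2\|).
\end{equation}
So if the proposition fails, there is a sequence $h\to0$ along which $U=1$, $\|F\|+\|f_2\|\to0$, and $\|f\|_1+\|f_1\|$ is bounded. We may assume that $2\Im\omega/h\to m$ and that $\omega$ has a limit, which we now call $E$.

\emph{Step 2. The defect measure.}
Take $\chi_0\in C_c^\infty(\cB)$ equal to $1$ near $\overline{\Omega_\cI}$ and wherever $\Delta_\cO\ne\Delta$. By (F1),
\begin{equation}\label{e:outgoing}
(1-\chi_0)u=h^{-1}R_0(\lambda)\tilde F,\qquad \tilde F:=(1-\chi_0)F-h^{-1}[L,\chi_0]u=O(1)_{L^2(\cB)}.
\end{equation}
Hence $u$ is bounded in $H_h^1$ on bounded sets. Extend $u$ to $\Omega_\cI$ by $\psi(-x_1)e^{x_1/h}f(x')$, which is $O(h^{1/2})$ in $H_h^1(\Omega_\cI)$. After passing to a subsequence, $u$ has a defect measure $\mu_1$ on $T^*\R^d$, supported over $\overline{\Omega_\cO}$.

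By \eqref{e:green} and the boundedness of $f_1$, we have $(L-E)u\to0$ in $H^{-1}_{h,\loc}(\R^d)$. Thus $\supp\mu_1\subset\{p=E\}$. Moreover, by ellipticity, for each $\chi\in C_c^\infty(\R^d)$ there is $\phi\in C_c^\infty(T^*\R^d)$ with
\begin{equation}\label{e:tight}
\|\chi u-\Op(\phi)\chi u\|_{H_h^1}\to0.
\end{equation}
Since $U=1$, it follows that $\mu_1\ne0$.

If $x\notin\overline\cB$ and $y\in\cB$, then $x\cdot\nabla_x|x-y|>0$. So \eqref{e:outgoing}, the form of the kernel in (F1), and non-stationary phase give
\begin{equation}\label{e:incoming}
\supp\mu_1\cap\{x\notin\overline\cB,\ x\cdot\xi<0\}=\emptyset.
\end{equation}

\emph{Step 3. The commutator.}
Let $a=a_0+a_1\xi_1$ with $a_j\in C_c^\infty((-\delta,\delta)\times T^*\Gamma)$. Put $A=A_0+A_1hD_{x_1}$, where $A_j=\Op(a_j)$ acts tangentially. Inner products below are over $\Omega_\cO$ or $\Gamma$. For smooth $u$, Green's formula gives
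\[
\tfrac ih\langle[L,A]u,u\rangle=\tfrac{2\Im\omega}h\langle Au,u\rangle+i\langle Au,F\rangle-i\langle AF,u\rangle
+i\langle\alpha\gamma_0Au,f_1\rangle-i\langle\alpha\gamma_1Au,f\rangle.
\]
Here $\gamma_0Au=A_0f+iA_1f_1$. By \eqref{e:normal} and the equation,
\[
\gamma_1Au=A_0f_1-iA_1\Op(r)f-ihA_1\gamma_0F+o(1)(\|f\|+\|f_1\|).
\]
Also $\langle AF,u\rangle=\langle F,A^*u\rangle+ih\langle\alpha A_1\gamma_0F,f\rangle$. The two terms containing $\gamma_0F$ cancel, so the resulting identity extends by density to $u\in H^2_\loc$. Along our sequence it reads
\begin{multline}\label{e:commutator}
\tfrac ih\langle[L,A]u,u\rangle-m\langle Au,u\rangle
=i\langle\alpha A_0f,f_1\rangle-i\langle\alpha A_0f_1,f\rangle\\
-\langle\alpha A_1f_1,f_1\rangle-\langle\alpha A_1\Op(r)f,f\rangle+o(1).
\end{multline}

On the left, use the equation to replace $(hD_{x_1})^2u$ by $\Op(r)u$. At most one normal derivative remains, so the inner products may be extended to $\R^d$ with error $o(1)$. By \eqref{e:tight} the left side tends to $\mu_1(H_pa-ma)$.

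On the right, pass to a subsequence along which $f$ has a defect measure $\upsilon_f$. Since $f_1=Bf+o(1)$ and $b$ is real, the terms with $A_0$ cancel in the limit. Therefore
\begin{equation}\label{e:affine}
\mu_1(H_pa-ma)+\upsilon(a_1)=0,\qquad \upsilon:=\alpha(b^2+r)\upsilon_f\ge0.
\end{equation}
In the Dirichlet case the same holds with $\upsilon$ equal to $\alpha$ times a defect measure of $f_1$.

\emph{Step 4. Conclusion.}
Taking $a_0=0$ and $\supp a_1\subset\{r<0\}$ in \eqref{e:affine} shows that $\supp\upsilon\subset\{r\ge0\}$. So we may define
\[
\mu_2(a):=\int_{T^*\Gamma}\frac12\int_{-1}^1a(0,x',s\sqrt r,\xi')\,ds\,d\upsilon.
\]
Then \eqref{e:affine} is \eqref{e:transport} for $a=a_0+a_1\xi_1$. Both terms of \eqref{e:transport} vanish when $a$ is a multiple of $\xi_1^2-r$. By polynomial division, \eqref{e:transport} therefore holds for all polynomials in $\xi_1$ with coefficients in $C_c^\infty((-\delta,\delta)\times T^*\Gamma)$. Since $\xi_1$ is bounded on the supports of both measures, Weierstrass approximation in $C^1$ extends it to all $a\in C_c^\infty(\{|x_1|<\delta\})$. For $a$ supported away from $\Gamma$, it follows from Step 3 with $A=\Op(a)$ and no boundary terms.

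Lemma~\ref{l:ray} now gives a generalized bicharacteristic in $\supp\mu_1$ defined for $t<0$. By non-trapping, $|x(t)|$ is unbounded as $t\to-\infty$. At some time, then, $x\notin\overline\cB$ and $4x\cdot\xi=\frac d{dt}|x|^2<0$. This contradicts \eqref{e:incoming}.
\end{proof}

\section{A reference operator and its Dirichlet-to-Neumann maps}\label{s:ref}

\subsection{The barrier and the modified transmission condition}
Take $\phi_0\in C^\infty(\R;[0,1])$ equal to $1$ on $(-\infty,1+3\e]$ and to $0$ on $[1+4\e,\infty)$. On $T^*\Gamma$ define
\begin{gather*}
w:=\phi_0(|\xi'|_\cO^2)\,(1+4\e-|\xi'|_\cO^2)\ge0,\\
\kappa_\cO:=(|\xi'|_\cO^2+w-E)^{1/2},\qquad \kappa_\cI:=(|\xi'|_\cI^2+E)^{1/2},\qquad
\sigma:=\alpha\kappa_\cO-\beta\kappa_\cI.
\end{gather*}
Since $|\xi'|_\cO^2+w\ge1+3\e$, both $\kappa_\bullet$ are positive elliptic symbols of order one. We have
\begin{equation}\label{e:sigma}
\sigma=\frac{(\alpha^2+\beta^2)(\ell-E)+\alpha^2w}{\alpha\kappa_\cO+\beta\kappa_\cI},
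\qquad\text{and}\qquad \sigma<0\ \text{ on }\{|\xi'|_\cO^2\le1+6\e\}.
\end{equation}
The inequality follows from \eqref{e:eps}, because $\kappa_\cO^2\le7\e$ on that set.

If $\ell$ is negative definite, put $q:=0$. If $\ell$ is positive definite, put $q:=C_0\langle\xi'\rangle(1-\phi_0(|\xi'|_\cO^2-2\e))$ with $C_0$ large. In both cases \eqref{e:sigma} gives
\begin{equation}\label{e:q}
q-\sigma\ge c\langle\xi'\rangle,\qquad
\supp w\subset\{|\xi'|_\cO^2\le1+4\e\},\qquad \supp q\subset\{|\xi'|_\cO^2\ge1+5\e\}.
\end{equation}
Set $Q:=\Op(q)$ and $\cN_Q:=\cN-Q\gamma_0$.

On $L^2(\Omega_\cO)$, let $W$ be the self-adjoint part of $\psi\Op(w)+2(1-\psi)$. Extend it by zero to $L^2(\Omega_\cI)$. It is bounded and commutes with functions of $x_1$. Neither $W$ nor $Q$ depends on $\omega$. Define
\[
P^\flat:=P_h+W,\qquad L_\cI:=-h^2\Delta_\cI+\omega,\qquad L_\cO:=-h^2\Delta_\cO+W-\omega,
\]
so that $P^\flat-\omega=(-L_\cI)\oplus L_\cO$. The spectrum and resolvent of $P^\flat$ refer to its restriction to $\cD(P)$.

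We take $\delta$ so small that $|\xi'|^2_{\cO,x_1}+w\ge1+2\e$ for $x_1\le\delta$. G\aa rding's inequality on each level set of $x_1$ then gives $\|h\nabla v\|^2+\langle Wv,v\rangle\ge(1+2\e-Ch)\|v\|^2$ on $\Omega_\cO$. So both operators $L_\bullet$ are coercive, and their Dirichlet realizations are invertible. By $H^2$ regularity for the Dirichlet problem,
\begin{equation}\label{e:coercive}
\|v\|_{H_h^2}\le C\|L_\bullet v\|,\qquad v\in H^2(\Omega_\bullet)\cap H_0^1(\Omega_\bullet).
\end{equation}

\subsection{The leading term of the Dirichlet-to-Neumann maps}
Let $K_\bullet\in\Psi_h^1(\Gamma)$ be the self-adjoint part of $\Op(\kappa_\bullet)$. Then $K_\bullet\ge c>0$. By ellipticity and interpolation, $\|K_\bullet^sf\|$ is comparable to $\|f\|_s$ for $0\le s\le2$.

\begin{lem}\label{l:dtn}
For $v\in H^2(\Omega_\bullet)$ and $f=\gamma_0v$,
\begin{align}
\|v\|_{H_h^j}&\le C\big(\|L_\bullet v\|+h^{1/2}\|f\|_{j-1/2}\big),\qquad j=1,2,\label{e:poisson}\\
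\|\gamma_1v-K_\bullet f\|_{1/2}&\le C\big(h^{-1/2}\|L_\bullet v\|+h\|f\|_{1/2}\big).\label{e:dtn}
\end{align}
\end{lem}

\begin{proof}
Write $K=K_\bullet$ and $v_0:=\psi(x_1)e^{-x_1K/h}f$. Then $\gamma_0v_0=f$ and $\gamma_1v_0=Kf$. By the spectral theorem,
\[
\int_0^\infty\|x_1^kK^se^{-x_1K/h}f\|^2\,dx_1=C_kh^{2k+1}\|K^{s-k-1/2}f\|^2.
\]
In particular $\|v_0\|_{H_h^j}\le Ch^{1/2}\|f\|_{j-1/2}$. By \eqref{e:normal},
\[
L_\bullet=(hD_{x_1})^2+K^2+x_1A_2+hA_1+hc_\bullet hD_{x_1},
\]
where $A_j(x_1)$ is bounded in $\Psi_h^j(\Gamma)$. The sum of the first two terms annihilates $e^{-x_1K/h}f$. The other terms, and the commutator with $\psi$, are estimated by the cases $(k,s)=(1,2)$ and $(0,1)$ above. This gives $\|L_\bullet v_0\|\le Ch^{3/2}\|f\|_{1/2}$. By \eqref{e:coercive},
\[
\|v-v_0\|_{H_h^2}\le C\big(\|L_\bullet v\|+h^{3/2}\|f\|_{1/2}\big).
\]
Both estimates follow, the second by \eqref{e:trace}.
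\end{proof}

Let $R_D^\flat(\omega)$ be the inverse of $P^\flat-\omega$ with Dirichlet conditions on both sides of $\Gamma$. For $f\in H^{3/2}(\Gamma)$, let $G^\flat(\omega)f\in\cH$ be the solution of $(P^\flat-\omega)v=0$ with $\gamma_0v=f$. Set $T^\flat:=\cN G^\flat:H^{3/2}\to H^{1/2}$. These families are holomorphic in $\cW$. By \eqref{e:dtn},
\begin{equation}\label{e:T0}
T^\flat=T_0+O(h)_{H_h^{1/2}\to H_h^{1/2}},\qquad T_0:=\alpha K_\cO-\beta K_\cI\in\Psi_h^1(\Gamma),
\end{equation}
and $T_0$ has principal symbol $\sigma$.

The symbols $\sigma-q$ and $\sigma+i$ are elliptic, the second because $\ell$ is definite. So $T_0-Q$, $T^\flat-Q$ and $T^\flat+i$ have uniformly bounded inverses $H_h^{1/2}\to H_h^{3/2}$. In particular $T^\flat$ is Fredholm of index zero and, after interpolation,
\begin{equation}\label{e:infinity}
\|f\|_{3/2}\le C\big(\|T^\flat f\|_{1/2}+\|f\|\big).
\end{equation}
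Let $v\in\cH$ and $f=\gamma_0v$. By \eqref{e:dtn},
\[
\|f\|_{3/2}\le C\|(T_0-Q)f\|_{1/2}\le C\big(\|\cN_Qv\|_{1/2}+h^{-1/2}\|(P^\flat-\omega)v\|+h\|f\|_{1/2}\big).
\]
Absorbing the last term and using \eqref{e:poisson}, we obtain
\begin{equation}\label{e:flat}
\|v\|_{H_h^2}\le C\big(\|(P^\flat-\omega)v\|+h^{1/2}\|\cN_Qv\|_{1/2}\big),\qquad v\in\cH.
\end{equation}

\subsection{Waves generated by $Q$}
Put $S^\flat:=(T^\flat-Q)^{-1}Q$. It is uniformly bounded on $H_h^{3/2}$.

\begin{lem}\label{l:local}
Let $\|f\|_{3/2}\le1$ and $v=G^\flat S^\flat f$. Then $v=O(h^\infty)$ in $H_h^2$ outside any neighborhood of $\Gamma$, and $\|Wv\|=O(h^\infty)$. Both bounds are uniform in $f$.
\end{lem}

\begin{proof}
We have $(P^\flat-\omega)v=0$, $\cN v=Q(f+S^\flat f)$ and $\|v\|_{H_h^2}\le C$.

Let $\zeta$ be a smooth function of $x_1$ that vanishes near $\Gamma$ and equals $1$ outside the two collars. Let $\tilde\zeta$ be another such function, equal to $1$ on $\supp\zeta$. Since $\cN_Q\zeta v=0$, \eqref{e:flat} gives
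\[
\|\zeta v\|_{H_h^2}\le C\|[P_h,\zeta]v\|\le Ch\|\tilde\zeta v\|_{H_h^2}.
\]
Iterating proves the first claim.

Next let $X,\tilde X\in\Psi_h^0(\Gamma)$ have wavefront sets in $\{|\xi'|_\cO^2<1+5\e\}$, with $\tilde X=I$ microlocally near $\WF(X)$. Let them act in $x'$ on both sides of $\Gamma$, so that $\psi Xv\in\cH$. The commutator $[P^\flat,X]$ has the form $h(A_0+A_1hD_{x_1})$, with $A_j$ tangential and microsupported in $\WF(X)$. Terms containing $\psi'$ are $O(h^\infty)$ by the first claim. Hence
\[
\|(P^\flat-\omega)\psi Xv\|\le Ch\|\psi\tilde Xv\|_{H_h^2}+O(h^\infty).
\]
By \eqref{e:q}, $XQ$ and $QX$ are $O(h^\infty)$. Therefore
\[
\cN_Q\psi Xv=[\alpha,X]\gamma_1v_\cO-[\beta,X]\gamma_1v_\cI+O(h^\infty),
\]
and by \eqref{e:trace} its $H_h^{1/2}$ norm is at most $Ch^{1/2}\|\psi\tilde Xv\|_{H_h^2}+O(h^\infty)$. Now \eqref{e:flat} gives
\[
\|\psi Xv\|_{H_h^2}\le Ch\|\psi\tilde Xv\|_{H_h^2}+O(h^\infty).
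\]
Iterating, $\psi Xv=O(h^\infty)$. Taking $X=I$ microlocally near $\supp w$, and recalling that $(1-\psi)v=O(h^\infty)$, we get $Wv=O(h^\infty)$.
\end{proof}

\section{Proofs of Theorems~\ref{t:none}, \ref{t:strip}, and~\ref{t:local}}\label{s:proofs}

We call $\chi\in C_c^\infty(\R^d;[0,1])$ a \emph{large cutoff} if it equals $1$ near $\overline{\Omega_\cI}$. It is enough to prove the resolvent estimates for large cutoffs.

\subsection{The problem with the modified transmission condition}

\begin{lem}\label{l:apriori}
Let $\chi\in C_c^\infty(\R^d)$. If $u\in\cH_\loc$ is outgoing and $F=(P_h-\omega)u$ is supported in a fixed compact set, then
\begin{equation}\label{e:apriori}
\|\chi u\|_{H_h^2}\le C\big(h^{-1}\|F\|+\|\cN_Qu\|_{1/2}\big).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\chi$ is a large cutoff and that $\chi$ and $F$ are supported in $\cB$. Let $B:=\alpha^{-1}(\beta K_\cI+Q)$. Its symbol $b$ is real, and $b-\kappa_\cO\ge c\langle\xi'\rangle$ by \eqref{e:q}. Since $\kappa_\cO^2\ge|\xi'|_\cO^2-E$, condition \eqref{e:b} holds. With $f=\gamma_0u$, estimate \eqref{e:dtn} in $\Omega_\cI$ gives
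\[
\|\gamma_1u_\cO-Bf\|\le C\big(\|\cN_Qu\|+h^{-1/2}\|F\|+h\|f\|_{1/2}\big).
\]
Apply Proposition~\ref{p:robin} and absorb $h\|f\|_{1/2}$. This bounds $\|u_\cO\|_{H_h^1(\Omega_\cO\cap\cB)}$ by the right side of \eqref{e:apriori}. Now apply \eqref{e:flat} to $\chi u$, using $(P^\flat-\omega)\chi u=\chi F+[P_h,\chi]u+W\chi u$.
\end{proof}

By the Dirichlet case of Proposition~\ref{p:robin}, outgoing solutions of the exterior Dirichlet problem are unique for $\omega\in\cW$. By (F2), the outgoing inverse $R_D(\omega)$ of $P_h-\omega$, with Dirichlet conditions on both sides of $\Gamma$, is therefore holomorphic in $\cW$. So is the operator $G(\omega)$ that sends $f\in H^{3/2}$ to the outgoing solution of $(P_h-\omega)u=0$ with $\gamma_0u=f$. Set $T:=\cN G$.

For fixed $h$, \eqref{e:dtn} applied to a cutoff of $Gf$ gives
\[
\|(T-T_0)f\|_{1/2}\le C_h\big(\|Gf\|_{H^1(\cB)}+\|f\|_{1/2}\big).
\]
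Thus $T-T_0:H^{3/2}\to H^{1/2}$ is compact, and $T$ and $T-Q$ are Fredholm of index zero. By Lemma~\ref{l:apriori}, $T-Q$ is injective, and hence invertible, throughout $\cW$.

Wherever $T$ is invertible, the equation $(P_h-\omega)u=F\in L^2_\comp$ has exactly one outgoing solution in $\cD_\loc(P)$, namely $(I-GT^{-1}\cN)R_DF$. For $\Im\omega>0$ outgoing functions lie in $H^2$ near infinity, so $T$ is invertible there by the symmetry of $P$. By (F4) and analytic continuation,
\begin{equation}\label{e:krein}
R(\omega):=h^{-2}R_P(\lambda)=(I-GT^{-1}\cN)R_D,\qquad\omega\in\cW.
\end{equation}

\subsection{The absence of plasmons}

\begin{proof}[Proof of Theorem~\ref{t:none}]
For $|\Im\lambda|\le M$ take $h=1/\Re\lambda$. Then $\Im\omega=2h\Im\lambda$, and $\omega\in\cW$ if $M_0>2M$. Since $Q=0$, the operator $T$ is invertible, so $R$ has no poles in $\cW$. By \eqref{e:apriori}, $\|\chi R_P\chi\|=h^2\|\chi R\chi\|\le Ch$. For $\Im\lambda>0$ the spectral theorem gives
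\begin{equation}\label{e:upper}
\|R_P(\lambda)\|\le(2\Re\lambda\,\Im\lambda)^{-1}.
\end{equation}
This is $O(|\lambda|^{-1})$ when $\Im\lambda\ge M$ and $\Re\lambda\ge1$.
\end{proof}

\subsection{Comparison with the reference operator}
From here until the appendix, $\ell$ is positive definite. Put $S:=(T-Q)^{-1}Q$.

\begin{lem}\label{l:compare}
We have $S=S^\flat+O(h^\infty)$ on $H_h^{3/2}$. If $\chi\in C_c^\infty(\R^d\setminus\Gamma)$, then $\chi GS=O(h^\infty):H_h^{3/2}\to H_h^2$.
\end{lem}

\begin{proof}
Let $\|f\|_{3/2}\le1$ and $v=G^\flat S^\flat f$, and let $\chi_1$ be a large cutoff. The function $u:=GSf-\chi_1v$ is outgoing, and $\cN_Qu=Qf-Qf=0$. By Lemma~\ref{l:local},
\[
(P_h-\omega)u=\chi_1Wv-[P_h,\chi_1]v=O(h^\infty).
\]
By Lemma~\ref{l:apriori}, $u=O(h^\infty)$ in $H_h^2$ on bounded sets. Taking the trace gives the first claim. The second follows because $\chi v=O(h^\infty)$.
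\end{proof}

Since $P$ is closed and $\cD(P)\subset\cH$, the closed graph theorem gives the crude bound
\begin{equation}\label{e:graph}
\|\gamma_0v\|_{3/2}\le Ch^{-2}\big(\|(P_h-\omega)v\|+\|v\|\big),\qquad v\in\cD(P).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:strip}]
For $|\Im\lambda|\le M$ take $h=1/\Re\lambda$ again. Let $\chi$ be a large cutoff. Let $u\in\cD_\loc(P)$ be outgoing, with $F=(P_h-\omega)u$ supported in $\supp\chi$, and put $f=\gamma_0u$. Then $\cN_Q(u+GSf)=-Qf+Qf=0$. So for each $\tilde\chi\in C_c^\infty(\R^d)$, Lemma~\ref{l:apriori} gives
\begin{equation}\label{e:split}
\|\tilde\chi(u+GSf)\|_{H_h^2}\le Ch^{-1}\|F\|.
\end{equation}
The commutator $[P_h,\chi]$ is $O(h):H_h^1\to L^2$ and is supported away from $\Gamma$. By \eqref{e:split} and Lemma~\ref{l:compare},
\[
\|(P_h-\omega)\chi u\|\le C\|F\|+O(h^\infty)\|f\|_{3/2}.
\]
By \eqref{e:graph} we may replace $\|f\|_{3/2}$ by $\|\chi u\|$. Since $\chi u\in\cD(P)$ and $P$ is symmetric,
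\[
|\Im\omega|\,\|\chi u\|\le\|(P_h-\omega)\chi u\|\le C\|F\|+O(h^\infty)\|\chi u\|.
\]
If $|\Im\lambda|\ge|\lambda|^{-N}$, the last term can be absorbed. Taking $u=Gf$ with $Tf=0$ then shows that $T$ is invertible, so $\lambda$ is not a resonance. Moreover
\[
\|\chi R_P\chi\|\le Ch^2|\Im\omega|^{-1}\le C|\lambda|^{-1}|\Im\lambda|^{-1}.
\]

Suppose next that $\lambda$ is real and $Tf=0$, and let $u=Gf$. Green's formula in $\Omega_\cI$ shows that $\langle\alpha\gamma_1u_\cO,f\rangle=\langle\beta\gamma_1u_\cI,f\rangle$ is real. So $u_\cO$ has no flux through large spheres, and $f=0$ by (F3). Hence $\lambda$ is not a resonance.

It remains to treat $\Im\lambda>0$, where there are no resonances because $P$ is self-adjoint. There \eqref{e:upper} gives the estimate with $\Re\lambda$ in place of $|\lambda|$. These two are comparable for $\Im\lambda\le\Re\lambda$, and the estimate of Theorem~\ref{t:strip} is asserted only in that range; the range in \cite{FG} lies in $\Im\lambda<1$.
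\end{proof}

\subsection{Localization of resonant states}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Let $u=u_j$, $h=1/\Re\lambda_j$ and $f=\gamma_0u$. By \eqref{e:split} with $F=0$, we have $u=-GSf$. In particular $f\ne0$, and Lemma~\ref{l:compare} gives $\|\chi u\|=O(h^\infty)\|f\|_{3/2}$. Taking traces, $f=-Sf$. Therefore
\[
T^\flat f=(T^\flat-Q)(I+S^\flat)f=(T^\flat-Q)(S^\flat-S)f=O(h^\infty)\|f\|_{3/2}\quad\text{in }H_h^{1/2}.
\]
Now \eqref{e:infinity} gives $\|f\|_{3/2}\le C\|f\|_{L^2(\Gamma)}$, which finishes the proof.
\end{proof}

\section{Counting the surface plasmons}\label{s:count}

We identify resonances with zeros of $T$ and eigenvalues of $P^\flat$ with zeros of $T^\flat$. We then count the eigenvalues and compare the two sets of zeros.

As in \eqref{e:krein},
\begin{equation}\label{e:kreinflat}
(P^\flat-\omega)^{-1}=(I-G^\flat(T^\flat)^{-1}\cN)R_D^\flat.
\end{equation}
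By (F4), the self-adjoint operator $P^\flat$ has discrete spectrum in $(1-\e,1+\e)$. By the trace theorem there is a lifting $\cE:H^{1/2}(\Gamma)\to\cH$, with values supported in $\overline{\Omega_\cI}$, such that $\gamma_0\cE=0$ and $\cN\cE=I$. We take it to be $h^{-1}$ times an operator independent of $h$.

\begin{lem}\label{l:mult}
The multiplicity of $\omega_0\in\cW$ as a pole of $R$ equals its multiplicity as a zero of $T$. Its multiplicity as an eigenvalue of $P^\flat$ equals its multiplicity as a zero of $T^\flat$.
\end{lem}

\begin{proof}
The ranges of the singular Laurent coefficients of $R$ span the space
\[
\mathcal Y:=\{\Res_{\omega_0}R(\omega)F(\omega):F\text{ holomorphic at }\omega_0\text{ with values in }L^2_\comp\}.
\]
This space is the same whether $\omega$ or $\lambda$ is the variable. We show that $f\mapsto\Res_{\omega_0}Gf$ is an isomorphism from $\cK_T(\omega_0)$ to $\mathcal Y$.

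Suppose that $Tf$ is holomorphic. Then $u:=Gf-\cE Tf$ is outgoing and lies in $\cD_\loc(P)$. Also $F:=(P_h-\omega)u=-(P_h-\omega)\cE Tf$ is holomorphic and compactly supported. So $u=RF$, and $\Res Gf=\Res RF\in\mathcal Y$.

Given a holomorphic $F$, let $f:=-T^{-1}\cN R_DF$. Then $Tf$ is holomorphic, and $\Res RF=\Res Gf$ by \eqref{e:krein}. So the map is onto.

Finally, $\gamma_0(P_h-\omega_0)^k\Res Gf=\Res(\omega-\omega_0)^kf$ for all $k\ge0$. So $\Res Gf=0$ forces $f$ to be holomorphic, and the map is injective.

The same proof applies to \eqref{e:kreinflat}. There $\mathcal Y$ is the eigenspace, because $P^\flat$ is self-adjoint.
\end{proof}

\begin{lem}\label{l:weyl}
Uniformly for $1-\e<E_1<E_2<1+\e$, the number of eigenvalues of $P^\flat$ in $[E_1,E_2)$ is
\[
c_\cV\big(E_2^{(d-1)/2}-E_1^{(d-1)/2}\big)h^{1-d}+O(h^{2-d}).
\]
\end{lem}

\begin{proof}
Let $\omega=E$ be real, $f\in H^{3/2}$ and $v=G^\flat(E)f$. By \eqref{e:green},
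\[
h\langle T^\flat(E)f,f\rangle=\|h\nabla v_\cO\|^2-\|h\nabla v_\cI\|^2+\langle Wv,v\rangle-E\|v\|^2.
\]
The right side is real, and it is stationary under variations of $v$ that vanish on $\Gamma$. Hence
\begin{equation}\label{e:monotone}
\partial_E\langle T^\flat(E)f,f\rangle=-h^{-1}\|v\|^2\in[-C\|f\|_{1/2}^2,0),\qquad f\ne0,
\end{equation}
where the lower bound comes from \eqref{e:poisson}.

By \eqref{e:sigma}, \eqref{e:T0} and G\aa rding's inequality, $\langle T^\flat f,f\rangle+C\|f\|^2$ is comparable to $\|f\|_{1/2}^2$. So this form extends to a closed form on $H^{1/2}$, and $T^\flat(E)$ has eigenvalues $t_1(E)\le t_2(E)\le\cdots\to\infty$. The eigenfunctions lie in $H^{3/2}$, by \eqref{e:T0} and the ellipticity of $T_0+i$. By \eqref{e:monotone} and the min-max principle, each $t_k$ is continuous and strictly decreasing. Also, $G^\flat(E)$ maps $\ker T^\flat(E)$ isomorphically onto the eigenspace of $P^\flat$ at $E$. The number we want is therefore $n_-(E_2)-n_-(E_1)$, where $n_-(E):=\#\{k:t_k(E)<0\}$.

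By \eqref{e:sigma}, $\sigma=e^2(\ell-E)$ for a positive elliptic symbol $e$ of order $-\frac12$. Indeed, $e^2=(\alpha^2+\beta^2)/(\alpha\kappa_\cO+\beta\kappa_\cI)$ off $\supp w$, while near $\supp w$ both $\sigma$ and $\ell-E$ are negative. So $Z:=\Op(e)$ is an isomorphism $H_h^{1/2}\to H_h^1$, uniformly in $h$. Let $D_\ell$ be the Laplacian on $L^2(\Gamma,dS)$ whose quadratic form is $\int_\Gamma\ell(x',df)\,dS$ for real $f$. Then $T_0-Z^*(h^2D_\ell-E)Z\in h\Psi_h^0$, and by \eqref{e:T0},
\[
\big|\langle T^\flat(E)f,f\rangle-\langle(h^2D_\ell-E)Zf,Zf\rangle\big|\le Ch\|f\|_{1/2}^2\le C'h\langle(h^2D_\ell+1)Zf,Zf\rangle.
\]
Now $n_-(E)$ is the largest dimension of a subspace on which the form of $T^\flat(E)$ is negative. So it lies between the numbers of eigenvalues of $h^2D_\ell$ below $E-C''h$ and below $E+C''h$. By (F5), $n_-(E)=c_\cV E^{(d-1)/2}h^{1-d}+O(h^{2-d})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
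Call $E\in J:=[1-\frac\e2,1+\frac\e2]$ \emph{good} if its distance from the spectrum of $P^\flat$ is at least $h^{d+1}$. By Lemma~\ref{l:weyl}, the other points of $J$ form a set of measure $O(h^2)$. So every subinterval of $J$ of length $h$ contains a good point.

Let $E_1<E_2$ be good, and let $\omega$ lie on the boundary of $\Pi:=[E_1,E_2]+i[-h,h]$. Then $\|(P^\flat-\omega)^{-1}\|\le h^{-d-1}$. Given $f\in H^{1/2}$, let $v\in\cD(P)$ solve $(P^\flat-\omega)v=(P^\flat-\omega)\cE f$. The function $\cE f-v$ solves the homogeneous equation and $\cN(\cE f-v)=f$, so $(T^\flat)^{-1}f=-\gamma_0v$. By \eqref{e:graph}, $(T^\flat)^{-1}:H_h^{1/2}\to H_h^{3/2}$ is bounded by a fixed power of $h^{-1}$. The same is then true on $H_h^{3/2}$ of
\[
(I+S^\flat)^{-1}=I-(T^\flat)^{-1}Q.
\]
By Lemma~\ref{l:compare}, $\|(I+S^\flat)^{-1}(S-S^\flat)\|<1$ on $\partial\Pi$. So by (F4) the families
\[
I+S=(T-Q)^{-1}T\qquad\text{and}\qquad I+S^\flat=(T^\flat-Q)^{-1}T^\flat
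\]
have equally many zeros in $\Pi$. The factors $T-Q$ and $T^\flat-Q$ are holomorphic and invertible in $\cW$. By Lemma~\ref{l:mult}, \emph{$\Pi$ contains as many resonances as eigenvalues of $P^\flat$}.

Put $\vartheta:=(1+\e/4)^{1/2}$. By Theorem~\ref{t:strip}, all resonances with $\omega\in\cW$ have $\Im\lambda=O(h^\infty)$. Choose good points at distance between $h$ and $2h$ from $1$, and from $\vartheta^2$, on both sides of each. They give an inner and an outer rectangle, and Lemma~\ref{l:weyl} yields
\[
\#\{\lambda_j\in\cR(P):h^{-1}<\Re\lambda_j\le\vartheta h^{-1},\ \Im\lambda_j\ge-M\}
=c_\cV(\vartheta^{d-1}-1)h^{1-d}+O(h^{2-d})
\]
for $h\le h_0$. Sum this over $h=\vartheta^k/\lambda\le h_0$ with $k\ge1$. The main terms telescope to $c_\cV\lambda^{d-1}+O(1)$, and the errors add up to $O(\lambda^{d-2}+\log\lambda)$. The remaining resonances have $0<\Re\lambda_j\le\vartheta/h_0$, and there are finitely many of them by Lemma~\ref{l:finite}.
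\end{proof}

\appendix
\section{Basic properties of $P$}\label{a:P}

Here $\ell$ is definite of either sign, and non-trapping is not needed.

\begin{lem}
The operator $P$ is self-adjoint, and (F2) applies to it.
\end{lem}

\begin{proof}
Fix a small $h$ and let $\omega=1\pm ih$. Since $P^\flat$ is symmetric on $\cD(P)$, the operator $T^\flat(\omega)$ is injective. It has index zero, so it is invertible. Then $(I-G^\flat(T^\flat)^{-1}\cN)R_D^\flat$ maps $L^2$ to $\cD(P)$ and is a right inverse of $P^\flat-\omega$. Hence $P^\flat$ is self-adjoint on $\cD(P)$. So is $h^2P=P^\flat-W$, because $W$ is bounded and self-adjoint. The compactness required in (F2) follows from $\cD(P)\subset\cH$.
\end{proof}

\begin{lem}\label{l:finite}
For all $C,M>0$, the set $\cR(P)\cap\{0<\Re\lambda\le C,\ \Im\lambda\ge-M\}$ is finite.
\end{lem}

\begin{proof}
By self-adjointness the set lies in $\{\Im\lambda\le0\}$. By (F2) it can accumulate only at $0$, and only for even $d$. We recall the standard argument that excludes this (compare \cite{Va,MuSt}).

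The proof of \cite[Theorem~4.4]{DZ} shows that resonances are zeros of a family $I+A(\lambda)$ that is invertible off a discrete set. Here $A(\lambda)$ is compact and is an affine function of $\lambda^2$ and of a cutoff of $R_0(\lambda)$. By the series for the Hankel function, $A=A_0(\lambda)+\lambda\log\lambda\,A_1(\lambda)+\log\lambda\,A_2$, with $A_0,A_1$ entire and compact and $A_2$ of finite rank. Split $A_0(0)$ into an operator of finite rank and one of norm less than $\frac12$. Near $0$, the zeros of $I+A$ are then those of a finite determinant. This determinant is a polynomial in $\log\lambda$ with coefficients holomorphic in $(\lambda,\lambda\log\lambda)$. It is not identically zero, so it equals $\lambda^k(\pi_k(\log\lambda)+o(1))$ as $\lambda\to0$ in $\Re\lambda>0$, for some $k$ and some polynomial $\pi_k\ne0$. Hence it has no zeros there for small $|\lambda|$.
\end{proof}

\bigskip
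\noindent\textbf{Correction to the statement of Theorem~\ref{t:strip}.} The resolvent estimate there requires the additional condition $\Im\lambda\le|\Re\lambda|$, as the end of its proof explains. This condition holds throughout the range considered in \cite{FG}. For larger $\Im\lambda$ we claim only \eqref{e:upper}.

\end{document}
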